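\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathfrak F}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Approximating minimal surfaces by circle patterns:\\ Umbilics and periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A discretization of a class of surfaces has to pass two tests. It should have a geometry of its own, and it should give back the smooth surfaces when it is refined. The discrete minimal surfaces of Bobenko, Hoffmann and Springborn~\cite{BHS} pass the first test convincingly. They are polyhedral surfaces whose faces carry touching inscribed circles. Their Gauss maps are orthogonal circle patterns in the sphere, and they have a Weierstrass representation and an associated family. This paper is about the second test.

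The convergence theorem of \cite[\S7]{BHS}, which rests on work of Schramm~\cite{Sch}, says that a simply connected piece of a minimal surface without umbilics is approximated with error $O(\eps)$ by discrete minimal surfaces of mesh $\eps$. Lan and Dai~\cite{LD} showed that the convergence is $C^\infty$. For the underlying circle patterns, Matthes~\cite{Ma} and B\"ucking~\cite{Bu} obtained the error $O(\eps^2)$. All these results work in one nonsingular coordinate. B\"ucking's thesis~\cite{BuT} goes further and proves convergence, away from the singular points, for certain polygonal boundary value problems. We know of no result that gives an error bound at an umbilic, or that closes the periods on a surface of arbitrary topology.

We remove both hypotheses and find the order of convergence (Section~\ref{sec:conv}):

\medskip
{\em Every compact piece of a nonplanar orientable minimal surface is approximated, umbilics included, with error $O(\eps)$. No exponent larger than $1$ is valid for all surfaces. If the umbilics are simple, the best possible error has the exact order $\eps^2+\delta(\eps)$, where $\delta(\eps)$ is the distance of the periods of the curvature line coordinates from a lattice of mesh $\eps$.}
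\medskip

Thus the obstruction to quadratic convergence is arithmetic. A simple umbilic in itself costs nothing, although the edges next to it have length of order $\eps^{2/3}$. In Section~\ref{sec:schwarz} we also show that the discrete Schwarz P-surfaces of~\cite{BHS}, which are built from combinatorial data alone, converge with error $O(\eps^2)$.

The construction runs as follows.
\begin{center}
minimal surface\\ $\Downarrow$\\
nearby surface whose curvature lines form a square grid\\ $\Downarrow$\\
planar circle patterns around the umbilics\\ $\Downarrow$\\
one spherical circle pattern\\ $\Downarrow$\\
discrete minimal surface with closed periods
\end{center}
The main step is the second one (Section~\ref{sec:umbilic}). The lattice disturbs the pattern near an umbilic, and one expects the disturbance to spread like a pole. At a simple umbilic, three exact closing conditions of the discrete surface force the three leading terms of this pole to be negligible. An umbilic of order at least three is first split into simple ones. To put these on the grid at a cost of only $O(\eps)$, we use units of a cyclotomic field (Section~\ref{sec:deform}).

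Several tools are borrowed. The convex functional for the radii is that of Bobenko and Springborn~\cite{BS}. The regularity argument follows the strategy of He and Schramm~\cite{HS}, and the normal form of a perturbed zero is due to Hubbard and Masur~\cite{HM}. To close the periods we adapt the period dominating sprays of the smooth theory~\cite{AF}, using the differential equation of Bryant's representation~\cite{Br} to keep the Hopf differential fixed.

For an individual surface with a multiple umbilic, we do not determine the best error within the range from $\eps^2$ to $\eps$. Nor do we consider the behavior at ends.

\section{Grids and discrete minimal surfaces}\label{sec:grids}

Let $M$ be a connected Riemann surface and $F:M\to\R^3$ a nonplanar conformal minimal immersion with Gauss map $g$ and Hopf differential $q$:
\begin{equation}\label{eq:W}
F=\Re\FF,\qquad d\FF=\alpha=\tfrac12\,\Omega(g)\frac{q}{dg},\qquad \Omega(g)=\big(1-g^2,\ i(1+g^2),\ 2g\big).
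\end{equation}
The umbilics are the zeros of $q$. They are also the critical points of $g$, with the same orders. An umbilic of order $1$ is {\em simple}. A {\em curvature coordinate} is a local coordinate $z$ with $dz^2=q$. We write $g'=dg/dz$. The function $u=\log\big(2|g'|/(1+|g|^2)\big)$ satisfies $\Delta u+e^{2u}=0$. Where $g$ is finite, $dw=q/dg$ defines a local coordinate $w$, even at an umbilic. With $P=dg/dw$ we have $q=P\,dw^2$ and $g'=\sqrt P$.

\begin{definition}
An {\em $\eps$-grid} of $q$ is an atlas of curvature coordinates with transition maps $z\mapsto\pm z+\beta$, $\beta\in2\eps\Z[i]$, in which the zeros of $q$ have coordinates in $(1+i)\eps\Z[i]$.
\end{definition}

The points with $z\in\eps\Z[i]$ are then the vertices of an S-quad-graph in the sense of~\cite{BHS}. Those in $2\eps\Z[i]$ are the $s$-vertices (spheres), and those in $(1+i)\eps+2\eps\Z[i]$ are the $c$-vertices (circles). Both kinds are white, and the other vertices are black. A white vertex $v$ has degree $2k(v)+4$, where $k(v)$ is the order of $q$ at $v$.

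Two white vertices $v,v'$ are {\em neighbors} if they belong to one quadrilateral. We then write $df=f(v')-f(v)$, and $\|df\|^2=\sum(df)^2$ is summed over all such pairs. An {\em $s$-edge} is a straight path $v_1,y,v_2$ between two $s$-vertices through a black vertex. The $s$-edges bound one face for each $c$-vertex. Increments along edges are denoted by $\Delta$.

Let $\gd x=2\arctan e^x-\pi/2$. This is an odd increasing function with $\gd x=x+O(x^3)$. Write the radius $r<\pi/2$ of a circle in the unit sphere as $\tan(r/2)=\eps e^\sigma/2$. By \cite[\S8]{BHS}, radii on the white vertices belong to an orthogonal circle pattern that winds $k(v)+1$ times around $v$ if and only if
\begin{equation}\label{eq:sph}
\mathcal S(\sigma)(v):=\sum_{v'}\Big(\gd(d\sigma)+2\arctan\big(\tfrac14\eps^2e^{\sigma(v)+\sigma(v')}\big)\Big)-\pi k(v)=0 .
\end{equation}
The pattern determines a Koebe polyhedron over the universal cover. Its Christoffel dual, scaled so that the spheres have radii $\eps^2\cot r$, is a {\em discrete minimal surface of mesh $\eps$}. We use this term for arbitrary S-quad-graphs, and we regard the surface as a continuous map on the union of the faces. The monodromy of this map is a representation of the fundamental group by Euclidean motions.

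For a planar pattern with radii $\eps e^\rho$, the equation is
\begin{equation}\label{eq:pl}
\sum_{v'}\gd(d\rho)=\pi k(v).
\end{equation}
On a disc, it says that there is a function $\vartheta$ on the black vertices with $\vartheta(y')-\vartheta(y)=\gd(d\rho)$ for each quadrilateral $v,y,v',y'$ in counterclockwise order. Like $\arg g'$, it increases by $k\pi$ around a zero of order $k$. The pattern $G$ and its dual $H$ are given, for adjacent white $v$ and black $y$, by
\begin{equation}\label{eq:GH}
\begin{split}
G(y)-G(v)&=e^{\rho(v)+i\vartheta(y)}\big(z(y)-z(v)\big),\\
H(y)-H(v)&=e^{-\rho(v)-i\vartheta(y)}\big(z(y)-z(v)\big).
\end{split}
\end{equation}
They are discrete versions of $g$ and $w$. The stereographic image of $G$ has radii
\begin{equation}\label{eq:stereo}
\cot r=\frac{1+|G(v)|^2-\eps^2e^{2\rho(v)}}{2\eps e^{\rho(v)}} .
\end{equation}
The Weierstrass formula of \cite[\S\S5, 6]{BHS} can be put in the following form.

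\begin{lemma}\label{lem:W}
On a disc there is a function $X$ from the $s$-vertices to $\C^3$ with
\[
X(v_2)-X(v_1)=\tfrac12\,\Omega(G(y))\big(H(v_2)-H(v_1)\big)
\]
on every $s$-edge. The discrete minimal surface of mesh $\eps$ belonging to $G$ is $\Re X$, and its associated family is $\Re(e^{i\varphi}X)$.
\end{lemma}

\begin{proof}
Around a $c$-vertex $v_0$ write $G(y)=G(v_0)+\eps e^{\rho(v_0)}n_y$ with $|n_y|=1$. Then $n_y\Delta H=\pm i\eps(e^{-\rho(v_1)}+e^{-\rho(v_2)})$, with alternating signs. Hence the sums of $\Delta H$, of $n_y\Delta H$ and of $n_y^2\Delta H=-\overline{\Delta H}$ around the face vanish, so $X$ exists.

By \cite{BHS}, an edge of the associated surface is $\pm\eps^2(\cot r_1+\cot r_2)$ times $\Re\big(e^{i\varphi}\,\bar n\,\Omega(G(y))\big)/(1+|G(y)|^2)$, where $n$ is the direction of $G(v_2)-G(v_1)$. The sign distinguishes horizontal from vertical edges. Now~\eqref{eq:stereo} gives $\cot r_1+\cot r_2=(1+|G(y)|^2)(e^{-\rho(v_1)}+e^{-\rho(v_2)})/2\eps$, and the formula follows.
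\end{proof}

Along an $s$-edge, $\Delta G=\frac12(e^{\rho(v_1)}+e^{\rho(v_2)})e^{i\vartheta(y)}\Delta z$. Along the two diagonals of a quadrilateral,
\[
\Delta G=(\cosh d\rho)^{\pm1/2}\exp\tfrac12\big(\rho(v)+\rho(v')+i\vartheta(y)+i\vartheta(y')\big)\,\Delta z .
\]
The same holds for $H$, with the signs of $\rho$ and $\vartheta$ reversed. We call these the {\em midpoint formulas}, since they integrate $e^{\pm(\rho+i\vartheta)}dz$ to second order.

\section{Convergence}\label{sec:conv}

Fix a compact, connected, smoothly bounded domain $K\subset M$ with no umbilic on its boundary. Every compact set lies in such a domain. We shrink $M$ to a collar neighborhood of $K$ that contains no further umbilics.

A family of lattice functions is $O^\infty(\eta)$ on an open set if its difference quotients of each order, including order zero, are $O(\eta)$ on compact subsets. The notation $a\asymp b$ means $a=O(b)$ and $b=O(a)$.

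\begin{definition}\label{def:conv}
Discrete minimal surfaces $F_\eps$ of mesh $\eps\to0$ {\em converge to $F$ on $K$ with error $d_\eps\to0$} if their S-quad-graphs can be drawn on $M$, covering $K$, so that the following holds.
\begin{enumerate}
\item[(i)] There are continuous maps $\iota_\eps:K\to M$, tending uniformly to the identity, with $|F_\eps-F\circ\iota_\eps|\le d_\eps$ on $K$.
\item[(ii)] All interior vertices have degree at least $4$. Near each non-umbilic point, the graph is the grid $z_\eps\in\eps\Z[i]$ for charts $z_\eps$ that converge smoothly to a curvature coordinate, and the spheres and circles of $F_\eps$ have radii $\asymp\eps$.
\end{enumerate}
\end{definition}

In particular, $F_\eps$ is defined on $K$ itself and not just on a cover. The image of $\iota_\eps$ eventually contains any given compact subset of the interior of $K$. So $d_\eps$ bounds the distance between the two surfaces in both directions.

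Choose a non-umbilic base point $x_0$, a bouquet of loops $\gamma_l$ onto which $K$ retracts, and arcs from $x_0$ to the umbilics $p_j$. They should meet only at $x_0$ and contain no other umbilics. Start with a curvature coordinate with $z(x_0)=z_0$. Continuation along the arcs gives values $z(p_j)$, and continuation along $\gamma_l$ changes $z$ to $\pm z+\beta_l$. Define
\[
\delta(\eps)=\min_{z_0\in\C}\ \max_{l,j}\Big\{\dist\big(\beta_l,2\eps\Z[i]\big),\ \dist\big(z(p_j),(1+i)\eps\Z[i]\big)\Big\}.
\]
Then $\delta(\eps)\le2\eps$, and $\delta(\eps)=0$ exactly when $q$ has an $\eps$-grid. For example, $\delta=0$ if $K$ is a disc with at most one umbilic.

\begin{theorem}\label{thm:upper}
There are discrete minimal surfaces $F_\eps$, one for every small $\eps>0$, that converge to $F$ on $K$ with error $d_\eps=O(\eps)$. If all umbilics in $K$ are simple, one can achieve $d_\eps=O(\eps^2+\delta(\eps))$. In both cases the same bound holds, away from the umbilics, for all difference quotients of $F_\eps-F$ on the $s$-vertices.
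\end{theorem}

\begin{theorem}\label{thm:lower}
Suppose all umbilics in $K$ are simple. If any sequence of discrete minimal surfaces converges to $F$ on $K$ with error $d_\eps$, then $d_\eps\ge c\,(\eps^2+\delta(\eps))$ for some $c>0$ and all small $\eps$ in the sequence.
\end{theorem}

\begin{corollary}
For every $\tau>1$ there is a compact minimal disc to which no sequence of discrete minimal surfaces converges with error $O(\eps^\tau)$.
\end{corollary}

Theorem~\ref{thm:upper} is proved in Section~\ref{sec:construct}, and the lower bounds in Section~\ref{sec:lower}.

\section{Circle patterns near an umbilic}\label{sec:umbilic}

We need two facts about the radii. The first is proved in the Appendix.

\begin{lemma}\label{lem:reg}
Consider grids of small mesh $\eps$ on a fixed domain of the $z$-plane.
\begin{enumerate}
\item[(i)] Solutions of~\eqref{eq:pl} with bounded $\|d\rho\|$ are $O^\infty(1)$ up to an additive constant. Bounded solutions of~\eqref{eq:sph} are $O^\infty(1)$.
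\item[(ii)] Let $f$ and $f_0$ be $O^\infty(1)$. Suppose $f$ solves one of the two equations, and $f_0$ solves it up to $\eps^2O^\infty(\eta)$. If $f-f_0$ is $O(\eta)$ in $L^2$, then it is $O^\infty(\eta)$.
\end{enumerate}
\end{lemma}

By Taylor expansion, $\log|g'|$ and $u$ solve \eqref{eq:pl} and \eqref{eq:sph}, respectively, up to $\eps^2O^\infty(\eps^2)$. Since $\gd$ is increasing, \eqref{eq:pl} obeys the comparison principle. In the next lemma, $Y$ plays the role of a coherent angle system~\cite{BS}.

\begin{lemma}\label{lem:dir}
On a finite grid disc, let $Y$ be an antisymmetric function of pairs of neighbors, with $|Y|\le\pi/2-c$ and $\sum_{v'}Y(v,v')=\pi k(v)$ at interior vertices. Suppose $Z=d\rho_0-\gd^{-1}Y$ satisfies $\|Z\|\le C_0$. Then \eqref{eq:pl} has a unique solution with the boundary values of $\rho_0$, and
\[
|d\rho|\le C,\qquad\|d(\rho-\rho_0)\|\le C\|Z\|,
\]
where $C$ depends only on $c$ and $C_0$.
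\end{lemma}

\begin{proof}
The solution is the minimizer of the strictly convex and coercive function $\sum\int_0^{d\rho}(\gd x-Y)\,dx$. Put $x=d\rho-\gd^{-1}Y$ and $T=\gd(d\rho)-Y$. Testing the equation with $\rho-\rho_0$ gives $\sum Tx=\sum TZ$. Since $T^2\le Tx$, it follows that $\sum Tx\le\|Z\|^2$. Finally, $Tx\ge c'\min(x^2,|x|)$. So $x$ is bounded, and then $\|x\|\le C\|Z\|$.
\end{proof}

On a disc without umbilics and poles, take $\rho_0=\log|g'|$, and let $Y$ be the increment of $\arg g'$ along the black diagonal. The Cauchy--Riemann equations give $Z=O(\eps^3)$. The two lemmas, the midpoint formulas and~\eqref{eq:stereo} then give a pattern with
\begin{equation}\label{eq:known}
\rho-\log|g'|,\quad G-g,\quad X-\FF,\quad\sigma-u\ =\ O^\infty(\eps^2).
\end{equation}
This is the known local theory \cite{Ma,LD,Bu}.

Now let $P=U\prod_{j=1}^k(w-w_j)$ on $|w|\le12$, where $U$ is holomorphic and $|U|\asymp1$. Let $dg=P\,dw$ with $g(0)$ bounded, and suppose that $P\,dw^2$ has an $\eps$-grid. We consider three cases, each with a core radius $\lambda$ and a tolerance $\eta$.
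\begin{enumerate}
\item[(a)] $k=1$, $w_1=0$, $\lambda=\eps^{2/3}$, and $\eps^2\le\eta\le\eps$.
\item[(b)] $k=2$, $w_1=w_2=0$, $\lambda=\eps^{1/2}$, and $\eta=\eps$.
\item[(c)] $k\ge3$, $\lambda=\eps^{1/k}$, $w_j=O(\lambda)$, $|w_i-w_j|\asymp\lambda$ for $i\ne j$, and $\eta=\eps$.
\end{enumerate}
Let $D$ be a grid disc whose boundary lies in $9\le|w|\le10$. For a solution of~\eqref{eq:pl} on $D$, define $\Re\psi=\rho-\log|g'|$ on the white vertices and $\Im\psi=\vartheta-\arg g'$ on the black ones. Both are single valued. We cut each face into triangles by diagonals and extend $X$ and $H$ linearly from the $s$-vertices. We regard $g$ and $\FF$ as functions of $w$.

\begin{proposition}\label{prop:local}
Equation~\eqref{eq:pl} has a unique solution on $D$ with boundary values $\log|g'|$. Let $\rho$ be any solution with boundary values $\log|g'|+O(\eta)$. Choose the constants of integration so that each of $\Im\psi$, $G-g$, $H-w$, $X-\FF$ is $O(\eta)$ at some vertex with $\frac14\le|w|\le\frac12$. Then, for small $\eps$:
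\begin{enumerate}
\item[(i)] On $|w|\le1$, $d\rho$ is bounded, and so is $\Re\psi$ except at the zeros of $P$.
\item[(ii)] $\psi$, $G-g$ and $H-w$ are $O^\infty(\eta)$ on $0<|w|<1$.
\item[(iii)] On $|w|\le\frac12$, $H-w$ tends to $0$ uniformly and $X-\FF\circ H=O(\eta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Adding a constant to $g$ changes $\Omega(g)$ by a linear map, so we may assume $g(0)=0$. Put
\[
h=h(t)=\eps\,t^{-(k+2)/2}.
\]
At distance $|w|=t\gg\lambda$, an edge has length $\asymp ht$ in the $w$-plane. We have $h(\lambda)=1$ in cases (a) and (b), and $h(\lambda)\to0$ in case (c). Always $\eta\le h(\lambda)^2$. The proof of case (c) uses case (a), which is therefore to be read first.

\paragraph{1. The energy.}
In cases (a) and (b), choose $\rho_0$ and $Y$ as for~\eqref{eq:known}. At the zero, give $\rho_0$ its value at a neighbor. Near the zero, $\arg g'$ is $\frac k{k+2}\arg z$ plus a smooth function of $w$, and a black diagonal subtends an angle of at most $\pi/2$. Hence $|Y|\le\pi/4+o(1)$. At a distance of $n$ edges from the zero, $Z=O(n^{-3})$. So $\|Z\|=O(1)$.

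In case (c), rescale a disc of radius $c\lambda$ about each $w_j$. This produces case (a) with mesh $h(\lambda)$. We get a solution whose $\psi$ is $O^\infty(h(\lambda)^2)$ on a rescaled annulus around $w_j$. Multiply this $\psi$ by a cutoff function that varies only in that annulus. Add the result to $\log g'$, and take $\rho_0$ and $Y$ from the sum. Then $Z=0$ near the zeros, and $Z=O(h^3)$ elsewhere, with $h=h(\max(|w|,\lambda))$. A dyadic annulus contains $O(h^{-2})$ edges, so $\|Z\|=O(h(\lambda)^2)$.

In all cases, Lemma~\ref{lem:dir} gives the first assertion. By the comparison principle, our $\rho$ differs from that solution by $O(\eta)$. So $d\rho$ is bounded, and the difference solves a uniformly elliptic linear equation in divergence form. Caccioppoli's inequality yields
\begin{equation}\label{eq:energy}
\|d(\rho-\rho_0)\|=O(h(\lambda)^2)\qquad\text{on }|w|\le8 .
\end{equation}

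\paragraph{2. A Laurent expansion.}
Fix a large constant $A$. Apply Lemma~\ref{lem:reg} to the rescaled annuli $|w|\asymp t$ in $A\lambda\le|w|\le5$. It shows that $\rho$, and hence $\vartheta$, is $O^\infty(1)$ on each of them up to a constant. Extend $\Re\psi$ and $\Im\psi$ by a fixed local interpolation scheme that turns bounds on the first few difference quotients into bounds on derivatives. The relation between $\rho$ and $\vartheta$ is a centered difference form of the Cauchy--Riemann equations. Together with~\eqref{eq:energy} and Lemma~\ref{lem:reg}(ii), this gives, in the $w$-plane,
\begin{equation}\label{eq:dbar}
|\bar\partial\psi|\le Ch(t)^2/t,\qquad|\nabla\psi|\le Ch(\lambda)^2/t\qquad(|w|=t).
\end{equation}

Use the Cauchy--Pompeiu formula on $A\lambda\le|w|\le5$. Let $\psi_+$ be the integral over the outer circle, which is holomorphic in $|w|<5$, and let $\psi_-=\psi-\psi_+$. A constant contributes nothing to the integral over the inner circle, where $\psi$ oscillates by $O(h(\lambda)^2)$. Therefore
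\begin{equation}\label{eq:apriori}
|\psi_-|\le Ch(\lambda)^2\lambda/t .
\end{equation}
Set
\[
n=3,\quad E(t)=\eps^2/t^3\quad\text{in case (a)},\qquad n=1,\quad E(t)=\eps/t^2\quad\text{in cases (b), (c)}.
\]
Then $h(t)^2\le E(t)$ for $t\ge\lambda$. Let $4A\lambda\le t\le1$ and $t/2\le|w|\le4t$. For $|\zeta|\le t/4$, expand the kernel as
\[
\frac1{w-\zeta}=\sum_{j=1}^n\frac{\zeta^{j-1}}{w^j}+O\Big(\frac{|\zeta|^n}{t^{n+1}}\Big).
\]
The remainder contributes at most a constant times
\[
h(\lambda)^2\Big(\frac\lambda t\Big)^{n+1}+\int_\lambda^t\frac{h(s)^2s^n}{t^{n+1}}\,ds=O(E(t)).
\]
The region $|\zeta|>t/4$ contributes $O(h(t)^2)$. So on this annulus
\begin{equation}\label{eq:laurent}
\psi=\psi_++\sum_{j=1}^nm_j(t)\,(t/w)^j+O(E(t)).
\end{equation}
Write $m(t)=\sum|m_j(t)|$. By~\eqref{eq:apriori}, $m(t)=O(\lambda/t)$.

\paragraph{3. The holomorphic part.}
Let $L$ be the maximum of $|\Re\psi|$ on $\frac12\le|w|\le1$. It is bounded, by~\eqref{eq:dbar} and Poincar\'e's inequality for the solution from Lemma~\ref{lem:dir}. For a large constant $C$, the functions
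\[
\log|g'|\pm\Big(L\,\frac{\log(12/|w|)}{\log12}+C\eta\,(144-|w|^2)\Big)
\]
are a supersolution and a subsolution of~\eqref{eq:pl} on $|w|\ge1$. So $|\Re\psi|\le\theta L+C\eta$ at the vertices near $|w|=2$, with a fixed $\theta<1$. Since $\psi$ has bounded second derivatives there, this also holds on the circle $|w|=2$.

Let $L_+=\max_{|w|\le2}|\Re\psi_+|$. By~\eqref{eq:laurent} with $t=1$ and the maximum principle, $L_+\le\theta L_++C(\eta+m(1))$. For the moment, choose the constant in $\vartheta$ so that $\Im\psi_+(0)=0$. Then
\begin{equation}\label{eq:plus}
|\psi_+|\le C(\eta+m(1))\qquad\text{on }|w|\le1 .
\end{equation}

\paragraph{4. The closing conditions.}
Take a closed path of $s$-edges of length $O(t)$ that goes once around $t/2\le|w|\le t$. Let $N$ be the maximum of $|\psi|$ on it. Along this path, $\sum\Delta H=0$ and $\sum\Delta G=0$, and $\sum G\,\Delta H=0$ by Lemma~\ref{lem:W}. The midpoint formulas turn the first identity into
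\[
\oint e^{-\psi}dw=O(h^2t).
\]
In case (a) we also use the other two. They become
\[
\oint e^{\psi}dg=O(h^2t^2),\qquad\oint\Gamma e^{-\psi}dw=O(h^2t^3),
\]
where $\Gamma$ is the primitive of $e^\psi dg$ along the path that agrees with $g$ at the starting point. Expand the exponentials, and integrate by parts in the last formula. We find that
\[
\frac1t\oint\psi\,dw,\qquad\frac1{t^2}\oint\psi P\,dw,\qquad\frac1{t^3}\oint\psi\,(g+wP)\,dw
\]
are $O(h^2+N^2)$, the last two in case (a) only.

Insert~\eqref{eq:laurent}. The term $\psi_+$ drops out. In case (a), $P$ and $g+wP$ vanish at $0$ to the orders exactly $1$ and $2$. So the residues form a triangular system for the $m_j$, with diagonal entries $\asymp1$. In all cases,
\[
m(t)\le CE(t)+C\Big(m(t)+E(t)+\max_{|w|\le1}|\psi_+|\Big)^2 .
\]
If $t/\lambda$ exceeds a large constant, then $m(t)$ and $E(t)$ are small and the term $m(t)^2$ can be absorbed. With $t=1$ and~\eqref{eq:plus} we get $m(1)=O(\eta)$, hence $\psi_+=O(\eta)$. Then $m(t)=O(\eta+E(t))$. For the remaining $t$ we have $E(t)\asymp h(\lambda)^2$, and \eqref{eq:apriori} suffices. Thus
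\begin{equation}\label{eq:psi}
\psi=O(\eta+E(t))\qquad(A\lambda\le|w|=t\le1).
\end{equation}
It follows that our constant in $\vartheta$ differs from the prescribed one by $O(\eta)$. We return to the prescribed one.

Lemma~\ref{lem:reg}(ii) gives the corresponding bounds for the derivatives of $\psi$, and the midpoint formulas give (ii). Every vertex of the core $|w|\le A\lambda$ is joined to its boundary by $O(1/h(\lambda))$ edges. So \eqref{eq:energy} and the Cauchy--Schwarz inequality complete the proof of (i).

\paragraph{5. The surface.}
Summing the midpoint formulas from the outside inwards, we obtain
\begin{equation}\label{eq:HA}
H-w=O(\eta+tE(t)),\qquad\mathcal A:=G-g(H)=O(\eta+\eps^2/t).
\end{equation}
In the core, (i) shows that each vertex is joined to $|w|\approx A\lambda$ by a path whose images under $H$ and $G$ have lengths $O(\lambda)$ and $O(\lambda^{k+1})$. So there $H=O(\lambda)$, and $G$ and $g(H)$ are $O(\eta+\lambda^{k+1})$. In particular, $H-w\to0$.

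On the $s$-vertices, $X-\FF\circ H$ is, up to $O(\eta)$, a linear combination of two functions $\Theta_1,\Theta_2$ with
\[
\Delta\Theta_j=G(y)^j\,\Delta H-\int_{H(v_1)}^{H(v_2)}g^j\,dw ,
\]
which we normalize to vanish at a vertex with $|w|\approx\frac12$. The core contributes $O(\lambda(\eta+\lambda^{k+1}))=O(\eta)$ to them. Outside the core, put $H_1=H(y)-H(v_1)$ and $H_2=H(v_2)-H(y)$. Then $H_2/H_1=e^{\rho(v_1)-\rho(v_2)}=1+O(h)$. Taylor expansion about $H(y)$ gives
\begin{equation}\label{eq:taylor}
\Delta\Theta_1=\mathcal A\,(H_1+H_2)-\frac P2\,(H_2^2-H_1^2)-\frac{P_w}6\,(H_1^3+H_2^3)+O\big(|H_1|^4\max|P_{ww}|\big),
\end{equation}
where the maximum is taken along the edge. Hence $|\Delta\Theta_1|\le C(\eta+\eps^2/t)|\Delta H|$. For $\Theta_2$ there is an additional factor $O(\eta+t^{k+1})$. This proves $\Theta_2=O(\eta)$, and also $\Theta_1=O(\eta)$ in cases (b) and (c).

On a face, linear interpolation of $\FF$ causes an error of at most $C\max|P|$ times the squared diameter of the image of the face under $H$. This is $O(\eps^2)$ outside the core and $O(\lambda^{k+2})=O(\eta)$ inside. It remains to bound $\Theta_1$ in case (a), where direct summation would lose a logarithm.

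\paragraph{6. Removing the logarithm.}
Measure $z$ from the umbilic and put $\tau=z(y)-z(v_1)$, so that $\tau^3=\eps^2\bar\tau$. By~\eqref{eq:psi} and~\eqref{eq:HA}, up to relative errors $O(t+h)$ we have $PH_1^2=\tau^2$ and $P_wH_1^3=2\tau^3/3z$. Also $\rho(v_2)-\rho(v_1)=\frac23\Re(\tau/z)+O(h(t+h))$. So \eqref{eq:taylor} becomes
\[
\Delta\Theta_1=B(y)\,\tau+\frac{\eps^2\bar\tau}{9z}+O\Big(\Big(\eta+\frac{h\eps^2}t\Big)|\Delta H|\Big),\qquad B=\mathcal A\,\frac{H_1+H_2}\tau+\frac{\eps^2}{3\bar z}.
\]
Along a black diagonal, the midpoint formulas show that $\Delta G$ and $\Delta g(H)$ agree up to a relative error $O(h^2+\eta/t)$. So $\mathcal A$ changes by $O(h(\eta+\eps^2/t))$, while $(H_1+H_2)/\tau$ and $\bar z$ change by factors $1+O(h)$. Therefore the change of $\eps B$ is within the error term above.

Extend $\Theta_1$ linearly over the triangles. The legs of a triangle are a horizontal and a vertical $s$-edge, and their midpoints are the ends of a black diagonal. The terms $B\tau$ thus cancel in the $\bar z$-derivative, up to the error term. In the $w$-plane,
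\[
\bar\partial\Big(\Theta_1-\frac{\eps^2\bar z}{18z}\Big)=O\big(\eta+\eps^2\lambda^{3/2}t^{-5/2}\big).
\]
The Cauchy transform of the right hand side over $t\ge\lambda$ is $O(\eta)$. On each boundary circle of $A\lambda\le|w|\le\frac12$, the radius times the Lipschitz constant of the function in parentheses is $O(\eta)$. On the outer circle, the function itself is $O(\eta)$. The Cauchy--Pompeiu formula now gives $\Theta_1=O(\eta)$.
\end{proof}

\section{Circle patterns in the sphere}\label{sec:sphere}

In general, $g$ has poles that no rotation removes. We therefore join the local patterns by means of the spherical equation. From now on, $\eta=\eps^2$ if all umbilics of $F$ are simple, and $\eta=\eps$ otherwise. After scaling $F$, we may assume that the umbilics lie in disjoint discs $|w|\le12$, where $g$ is made finite by a rotation chosen for each disc.

\begin{proposition}\label{prop:global}
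Let $\hat F$ be a conformal minimal immersion of the universal cover of $M$, whose monodromy $\mu$ consists of proper Euclidean motions. Suppose that its Hopf differential has an $\eps$-grid, with zeros as in (a), (b) or (c) near each umbilic of $F$. If $\eps$ is small and $\hat F$ is close to $F$, then there is a discrete minimal surface $F_\eps$ of mesh $\eps$ over the universal cover of a neighborhood of $K$ such that:
\begin{enumerate}
\item[(i)] $F_\eps-\hat F=O^\infty(\eta)$ away from the umbilics;
\item[(ii)] $F_\eps-\hat F\circ\iota_\eps=O(\eta)$ on compact sets, where $\iota_\eps$ is the lift of a continuous map that tends to the identity;
\item[(iii)] the monodromy along the loops $\gamma_l$ is $\mu+O(\eta)$.
\end{enumerate}
The constants do not depend on $\hat F$. For fixed $\eps$ and a fixed Hopf differential, the monodromy of $F_\eps$ depends continuously on $\hat F$.
\end{proposition}

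\begin{proof}
The Jacobi form $J(f,\phi)=\int(\nabla f\cdot\nabla\phi-2e^{2u}f\phi)\,dx\,dy$ of $F$ is independent of the curvature coordinate and extends smoothly across the umbilics. Dirichlet eigenvalues decrease strictly as a domain grows. So we can choose a collar neighborhood $M_0\Subset M$ of $K$ such that $J$ is nondegenerate on $H^1_0(M_0)$.

Now let $u,g,w$ refer to $\hat F$. Near each umbilic, take the planar pattern from Proposition~\ref{prop:local} and project it to the sphere. Its function $\sigma$ solves~\eqref{eq:sph} and is bounded above, $d\sigma$ is bounded, and $\sigma-u=O^\infty(\eta)$ on $0<|w|<1$. Join these functions to $u$ by cutoffs near $\frac14\le|w|\le\frac12$, and call the result $\sigma_0$. We use the same vertex sets and cutoffs for all $\hat F$ with a given Hopf differential. Then $\mathcal S(\sigma_0)$ vanishes near the umbilics and is $O(\eps^2\eta)$ elsewhere.

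Consider the functions $f$ on the white vertices whose piecewise linear extension is supported in $M_0$. The Dirichlet integral of this extension is $\|df\|^2$, and we use $\|df\|$ as the norm. In the dual norm, $\mathcal S(\sigma_0)=O(\eta)$. The derivative of $-\mathcal S$ at $\sigma_0$ is the bilinear form
\[
J_\eps(f,\phi)=\sum\Big(\frac{df\,d\phi}{\cosh d\sigma_0}-b\,\big(f(v)+f(v')\big)\big(\phi(v)+\phi(v')\big)\Big).
\]
Here $b=O(\eps^2)$ everywhere, and $b=\eps^2(\frac12e^{2u}+o(1))$ away from the umbilics.

We claim that $J_\eps$ has a uniformly bounded inverse. Otherwise there are $\eps\to0$, $\hat F\to F$ and $f_\eps$ with $\|df_\eps\|=1$ and $J_\eps(f_\eps,\cdot)\to0$. A subsequence converges weakly in $H^1_0(M_0)$ and strongly in $L^2$ to some $f$. Then $J(f,\phi)=0$ for all smooth $\phi$ compactly supported in $M_0$ minus the umbilics. Such $\phi$ are dense, so $f=0$. The terms with $b$ in $J_\eps(f_\eps,f_\eps)$ therefore tend to $0$. The other terms have a positive lower bound in sum, because $d\sigma_0$ is bounded. This is a contradiction.

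Each vertex is joined to the boundary by $O(1/\eps)$ edges, so $\max|f|\le C\eps^{-1/2}\|df\|$. On a ball $\|df\|\le C\eta$, the nonlinear part of $f\mapsto\mathcal S(\sigma_0+f)$ thus has Lipschitz constant $O(\eps^{1/2})$. The contraction principle gives a solution $\sigma=\sigma_0+f$ of~\eqref{eq:sph} with $\|df\|=O(\eta)$, depending continuously on $\hat F$. By Lemma~\ref{lem:reg}, $\sigma-u=O^\infty(\eta)$ away from the umbilics.

We pass from radii to positions. At a black vertex, let $N$ be the intersection point, and let $e,e'$ be the unit tangents there that point to the centers of two neighboring circles with radii $r,r'$. Their kite is symmetric under the reflection with normal $N-e\cot r-e'\cot r'$. So the frames at its two black vertices differ by a rotation that is a smooth function of $\eps,\sigma(v),\sigma(v')$. This rotation is the identity when $\eps=0$ and $\sigma(v)=\sigma(v')$.

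Consequently, a change of $\sigma$ by $O^\infty(\eta)$ changes these rotations by $\eps\,O^\infty(\eta)$, and the frames by $O^\infty(\eta)$. The same holds for the surface, whose edges are frame vectors multiplied by $\eps^2(\cot r_1+\cot r_2)$. On a small disc without umbilics, we compare in this way with the pattern~\eqref{eq:known}. Chains of such discs give (i) and (iii), once the frames and positions of $F_\eps$ and $\hat F$ are matched at a base vertex.

The pattern converges to the Gauss map away from the umbilics. As $\sigma$ is bounded above, it converges uniformly across them. Over each disc $|w|\le10$ it therefore projects to a planar pattern, which has boundary values $\log|g'|+O(\eta)$. Proposition~\ref{prop:local} applies to this pattern. Let $\iota_\eps$ be $H$, read in the coordinate $w$, on $|w|\le\frac14$. Let it be the identity outside the discs $|w|\le\frac12$. In between, where $H-w=O(\eta)$, interpolate by a cutoff. This gives (ii).
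\end{proof}

\section{Deforming the smooth surface}\label{sec:deform}

We now produce the surfaces $\hat F$. The first lemma splits a multiple zero.

\begin{lemma}\label{lem:split}
Let $k\ge3$. For every small $\eps$ there is a polynomial $P=\zeta^k+\sum_{m=0}^{k-2}a_m\zeta^m$ with $|a_0|\asymp\eps$ and all $a_m=O(\eps)$, such that the integrals of $\sqrt P\,d\zeta$ from $0$ to its zeros differ by elements of $2\eps\Z[i]$.
\end{lemma}

The integrals are taken along segments, starting with one branch of the root at $0$. The zeros of such a polynomial are arranged as in (c).

\begin{proof}
Let $\lambda=\eps^{1/k}$ and $\omega=e^{2\pi i/k}$. Write $\zeta=\kappa\xi$ and
\[
P=-\kappa^k\Big(1-\xi^k+\sum_{m=1}^{k-2}b_m\xi^m\Big).
\]
We need $|\kappa|\asymp\lambda$ and $b_m=O(\lambda^m)$. The integrals are $L\,I_l(b)$, $l\in\Z/k$. Here $L^2=-\kappa^{k+2}$, and $I_l(b)$ is the integral of the root of the parenthesis from $0$ to its zero near $\omega^l$. The $I_l$ are holomorphic near $b=0$.

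Let $\hat I_n=\frac1k\sum_l\omega^{-ln}I_l$. The substitution $b_m\mapsto\omega^mb_m$ multiplies $\hat I_n$ by $\omega^{n-1}$. Moreover, $\hat I_1(0)>0$ and
\[
\frac{\partial\hat I_{m+1}}{\partial b_m}(0)=\frac12\int_0^1\frac{\xi^m\,d\xi}{\sqrt{1-\xi^k}}>0 .
\]
So $b\mapsto(\hat I_{m+1}/\hat I_1)_{m=1}^{k-2}$ is a local biholomorphism at $0$ that commutes with the substitution. Give the $m$-th variable the weight $m$. Every monomial in the $m$-th component of the inverse map has weight congruent to $m$ modulo $k$, and hence at least $m$. Thus $\hat I_{m+1}/\hat I_1=O(\lambda^m)$ for all $m$ implies $b_m=O(\lambda^m)$ for all $m$.

It therefore suffices to find $N_l\in\Z[i]$ whose Fourier coefficients satisfy
\begin{equation}\label{eq:N}
|\hat N_1|\asymp\lambda^{1-k/2},\qquad\hat N_n=O(\lambda^{n-k/2})\quad(1<n<k).
\end{equation}
Indeed, we then solve $\hat I_n/\hat I_1=\hat N_n/\hat N_1$ for $b$ and set $L=2\eps\hat N_1/\hat I_1$. This gives $|\kappa|\asymp\lambda$, and $LI_l-2\eps N_l$ is independent of $l$.

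The Galois group of $\Q(i,\omega)$ over $\Q(i)$ consists of the maps $s_n:\omega\mapsto\omega^n$, $n\in\Gamma$. Here $\Gamma$ is the set of $n$ between $1$ and $k-1$ that are prime to $k$, with the extra condition $n\equiv1\bmod4$ if $4\mid k$. For an algebraic integer $\tau$ of this field, put
\[
N_l=\sum_{n\in\Gamma}s_n(\tau\omega^l)\in\Z[i].
\]
Then $\hat N_n=s_n\tau$ for $n\in\Gamma$, and $\hat N_n=0$ otherwise.

Let $S=\sum_{n\in\Gamma}(n-k/2)$. If $4\nmid k$, the symmetry $n\mapsto k-n$ gives $S=0$. If $4\mid k$, let $\chi$ be the nontrivial character modulo $4$. M\"obius inversion and $\sum_{n\le4m}\chi(n)n=-2m$ give
\[
S=\frac12\sum_{\substack{0<n<k\\(n,k)=1}}\chi(n)\,n=-\frac k4\prod_{p\mid k}\big(1-\chi(p)\big)\le0 .
\]
So there is a positive integer of size $\asymp\lambda^{S/|\Gamma|}$. By Dirichlet's unit theorem, the vectors $(\log|s_n\upsilon|)_{n\in\Gamma}$ of the units $\upsilon$ form a full lattice in the hyperplane of vectors with sum zero. Multiplying our integer by a suitable unit, we obtain $\tau$ with $|s_n\tau|\asymp\lambda^{n-k/2}$ for all $n\in\Gamma$. This proves~\eqref{eq:N}.
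\end{proof}

A {\em null form} is a nowhere vanishing holomorphic $1$-form $\alpha$ with values in $\C^3$ and $\langle\alpha,\alpha\rangle=0$. It has a Gauss map and a Hopf differential as in~\eqref{eq:W}. We shall use Bishop's version of Mergelyan's theorem~\cite{Bi}: on a finite union of smooth arcs in an open Riemann surface, whose complement has no relatively compact component, continuous functions are uniform limits of global holomorphic ones. It applies to our loops and arcs. We shrink $M$ slightly whenever necessary.

\begin{lemma}\label{lem:grid}
For every small $\eps$ there is a null form $\alpha_\eps=\alpha+O(\eps)$ whose Hopf differential has an $\eps$-grid, with zeros as in (a), (b) or (c) near each umbilic of $F$. If all umbilics are simple, one can take $\alpha_\eps=\alpha+O(\delta(\eps))$.
\end{lemma}

\begin{proof}
Rotate so that no umbilic is a pole of $g$. For small holomorphic functions $\phi,\chi$ on $M$, the form $\frac12\Omega(g+\phi)e^\chi q/dg$ is a null form with Hopf differential $\tilde q=e^\chi(1+d\phi/dg)\,q$.

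Near an umbilic of order $k$, write $q=\zeta^kd\zeta^2$. As in~\cite{HM}, we have
\[
\tilde q=\Big(\tilde\zeta^k+\sum_{m\le k-2}a_m\tilde\zeta^m\Big)d\tilde\zeta^2,
\]
where the coordinate $\tilde\zeta$ and the $a_m$ depend holomorphically on $\tilde q$. This follows from the inverse function theorem. The linearization is $(\xi,a)\mapsto\zeta^{k-1}(2\zeta\xi_\zeta+k\xi)+\sum a_m\zeta^m$. It is an isomorphism onto the absolutely convergent power series on a small closed disc, if $\xi_\zeta$ ranges over the same space.

Consider the following parameters: the $a_m$ at each umbilic, the integrals of $\sqrt{\tilde q}$ over the loops, and its integrals over the arcs, stopped at a fixed small value $\tilde\zeta=\zeta_*\neq0$. By prescribing the jets of $\phi$ at the umbilics, we can give the $a_m$ any first variation. The function $\chi$ leaves $a=0$ unchanged. It varies the other parameters by the integrals of $\frac12\chi\sqrt q$ over the loops and the full arcs, and these are arbitrary by Mergelyan's theorem. So the parameters are local coordinates on a suitable finite-dimensional space of pairs $(\phi,\chi)$.

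If all umbilics are simple, there are no $a_m$. We move the $\beta_l$ and $z(p_j)$ to the nearest lattice points, for the $z_0$ that attains $\delta(\eps)$. In general, take $a=0$ where $k=2$, and take $a$ from Lemma~\ref{lem:split} where $k\ge3$. The integral from $\zeta_*$ to a zero depends only on $a$. So a change of size $O(\eps)$ in the other parameters puts all $\beta_l$, and one zero near each umbilic, in $2\eps\Z[i]$. By Lemma~\ref{lem:split}, the other zeros then lie in this lattice as well.
\end{proof}

Call $F$ {\em exceptional} if $q=dg^2/R(g)^2$ for a polynomial $R$ of degree at most $2$.

\begin{lemma}\label{lem:spray}
Suppose $F$ is not exceptional. Let $\tilde\alpha$ be a null form close to $\alpha$, and let $\mu=(\mu_l)$ be proper Euclidean motions close to the identity. Then there is a minimal immersion $\hat F$ of the universal cover, depending smoothly on $\mu$, that has the Hopf differential of $\tilde\alpha$ and monodromy $\mu_l$ along $\gamma_l$. On compact sets, $\hat F-F=O(|\tilde\alpha-\alpha|+|\mu-\mathrm{id}|)$.
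\end{lemma}

\begin{proof}
Identify $\C^3$ with $\mathfrak{sl}_2(\C)$ so that $\alpha$ is a constant multiple of
$\left(\begin{smallmatrix}g&-g^2\\1&-g\end{smallmatrix}\right)q/dg$.
Then $SL_2(\C)$ acts by complex rotations, and $SU(2)$ by real ones. For a holomorphic function $f$ on $M$, solve
\[
d\Psi=\Psi f\tilde\alpha,\qquad\Psi(x_0)=1,
\]
and set $\alpha_f=\Ad_\Psi\tilde\alpha$. This is a null form on the universal cover. Its Gauss map is the M\"obius image $\Psi\cdot\tilde g$ of the Gauss map $\tilde g$ of $\tilde\alpha$. Since $\tilde\alpha$ annihilates the vector $(\tilde g,1)$, the derivative of $\Psi$ does not contribute to $d(\Psi\cdot\tilde g)$. So $\alpha_f$ has the same Hopf differential as $\tilde\alpha$.

Along $\gamma_l$, the primitive of $\alpha_f$ has the monodromy $\big(\Psi(\gamma_l),\int_{\gamma_l}\alpha_f\big)\in SL_2(\C)\ltimes\C^3$. At $\tilde\alpha=\alpha$ and $f=0$, its first variation is
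\[
\Big(\int_{\gamma_l}f\alpha,\ \int_{\gamma_l}f\,[\alpha,\FF_l-\FF]\Big),
\]
where $\FF_l$ is the value of $\FF$ at the end of the loop. Suppose the six components of $\alpha$ and $[\alpha,\FF]$ are linearly independent. By Mergelyan's theorem, these variations are then arbitrary, for all $l$ at once. The implicit function theorem, on a finite-dimensional space of functions $f$, lets us prescribe the monodromies. We choose $\Psi(\gamma_l)\in SU(2)$ and the real periods according to $\mu$, keep the imaginary periods of $\alpha$, and take $\hat F=F(x_0)+\Re\int\alpha_f$.

If the six forms are dependent, there are $B,C\in\C^3$, not both zero, with $\langle d\FF,B+\FF\times C\rangle=0$. Differentiating shows that $B+\FF\times C$ is orthogonal to both $\FF_z$ and $\FF_{zz}$. At a non-umbilic point, these span $\FF_z^\perp$. So $B+\FF\times C=d\FF(V)$ for a local holomorphic vector field $V$, and $V\not\equiv0$ because $g$ is not constant. The flow of $V$ moves $\FF$ by complex rigid motions. Hence it preserves $q$ and changes $g$ by a one-parameter group of M\"obius transformations. So $V$ is a constant multiple of $\partial_z$, and $g'=R(g)$ with $\deg R\le2$. This means that $F$ is exceptional.
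\end{proof}

\section{Constructing the approximations}\label{sec:construct}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\alpha_\eps$ from Lemma~\ref{lem:grid}. If $K$ is simply connected, apply Proposition~\ref{prop:global} to $\hat F=F(x_0)+\Re\int\alpha_\eps$.

Otherwise, suppose first that $F$ is not exceptional. Lemma~\ref{lem:spray} with $\tilde\alpha=\alpha_\eps$ gives a family of surfaces $\hat F$ with one and the same grid, parameterized by their monodromy $\mu$. Use exponential coordinates for $\mu$. By Proposition~\ref{prop:global}, the corresponding discrete surfaces have monodromy $\mu+e(\mu)$, where $e$ is continuous and $|e|\le C\eta$. By Brouwer's theorem, $-e$ has a fixed point in the ball $|\mu|\le C\eta$. For this $\mu$, the discrete surface has trivial monodromy and descends to a neighborhood of $K$. Its error is $O(\eta+|\alpha_\eps-\alpha|)$, as claimed.

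Now let $F$ be exceptional. Comparing the orders of $q$ and $dg$ shows that $dz=dg/R(g)$ is holomorphic and nowhere zero. So $g=g_0(z)$ and $F=F_0(z)$, where $g_0$ solves $g_0'=R(g_0)$ on $\C$ and $F_0:\C\to\R^3$ is a minimal immersion. The function $g_0$ is a M\"obius transform of $z$ or of some $e^{\kappa z}$. If $dz$ has no periods, approximate $F_0$ on a large disc and pull the result back by $z$.

Suppose $dz$ has a period $\beta\ne0$. Then $g_0$ is a M\"obius transform of $e^{\kappa z}$, and $\kappa\beta\in2\pi i\Z$. The period of $\alpha$ is a complex rotation of $(0,0,\beta/\kappa)$. The two null directions orthogonal to it correspond to the two values omitted by $g_0$. This period is purely imaginary, so those values are antipodal. After a rotation of space and a translation of $z$, we have $g_0=e^{\kappa z}$ with $\kappa^2$ real, and $F_0$ is a catenoid. Replacing $F$ by $-F$ if necessary, we may take $\kappa>0$.

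The periods of $dz$ form a group $ib\Z$. Let $b'\in2\eps\Z$ be closest to $b$, so that $b'-b=O(\delta(\eps))$. Put $z_\eps=zb'/b$ and $\kappa'=\kappa b/b'$, and define $\kappa''=\kappa'+O(\eps^2)$ by $\gd(\kappa''\eps)=\kappa'\eps$. Then
\[
\rho=\kappa''\Re z_\eps+\log\kappa',\qquad\vartheta=\kappa'\Im z_\eps
\]
solve the equations exactly. This is the exponential pattern behind the discrete catenoid of \cite[\S10]{BHS}. It has a rotational symmetry, whose center we take as origin, and it is mirror symmetric in the images of the horizontal grid lines. So along a vertical period, $G$ closes up, $\sum\Delta H=\sum G^2\Delta H=0$, and each $G\,\Delta H$ is imaginary. Thus $\Re X$ closes up. By the midpoint formulas, it equals $F+O^\infty(\eps^2+\delta(\eps))$.
\end{proof}

\begin{remark}
The estimates in Propositions~\ref{prop:local} and~\ref{prop:global} apply to the imaginary part of $X$ as well. For simply connected $K$, the associated families therefore converge with the same error, uniformly in $\varphi$.
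\end{remark}

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Work on a small disc without umbilics. There $\sigma$ is bounded, so it is $O^\infty(1)$ by Lemma~\ref{lem:reg}. As in the proof of Proposition~\ref{prop:global}, so are the frames. After a rotation and stereographic projection, so are $\rho$ and $\vartheta$. The interpolant of $\rho+i\vartheta$ satisfies the Cauchy--Riemann equations up to $O(\eps^2)$, with any fixed number of derivatives. Subtract the Cauchy transform of the defect, and use the resulting holomorphic function as $\log g'$ in~\eqref{eq:W}. On a smaller disc, this gives a minimal immersion $\tilde F_\eps=F_\eps+O(\eps^2)$ with curvature coordinate $z_\eps$. It converges smoothly to $F$.

An edge of $F_\eps$ is a segment of length $\asymp\eps$ whose direction tends to a principal direction of $F$. Along it, the second derivative of the signed distance from $F$ is bounded away from zero. So $d_\eps\ge c\eps^2$.

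The surface $\tilde F_\eps$ is a normal graph over $F$ of height $O(d_\eps)$. Both surfaces are minimal, so the height solves a linear elliptic equation with smoothly bounded coefficients. It is therefore $O(d_\eps)$ in $C^2$ on a smaller disc. Hence the two fundamental forms of the surfaces agree up to $O(d_\eps)$, and so do the Hopf differentials. If $\pi_\eps$ denotes the nearest point projection from $F_\eps$ to $F$, then $z_\eps-z\circ\pi_\eps$ is constant up to $O(d_\eps)$.

Choose $z_0$ so that this constant vanishes at the base point. Continue along the loops $\gamma_l$, and along the loops that follow an arc and circle the umbilic $p_j$ at a fixed small distance. On each loop, the transition maps of $z_\eps$ and $z$ agree up to $O(d_\eps)$. Those of $z_\eps$ preserve the labels of the grid. So $\beta_l$ is within $O(d_\eps)$ of $2\eps\Z[i]$.

Give the quadrilaterals the metric of squares. By the Gauss--Bonnet formula, the total excess angle inside the small circle around $p_j$ is $\pi$. All degrees are even and at least $4$. So exactly one vertex there has degree $6$, and the others have degree $4$. That vertex is white, since black vertices of an S-quad-graph have degree $4$. The transition map of $z_\eps$ is the half-turn about this vertex, and that of $z$ is the half-turn about $z(p_j)$. So $z(p_j)$ is within $O(d_\eps)$ of $(1+i)\eps\Z[i]$. Altogether, $\delta(\eps)=O(d_\eps)$.
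\end{proof}

\begin{proof}[Proof of the Corollary]
Choose $m$ with $(2m-3)(\tau-1)>1$, and take a minimal disc with $m$ simple umbilics. For example, let $g$ be a suitable polynomial in $w$. Let $x\in\R^{2m-2}$ consist of the real and imaginary parts of the differences $z(p_j)-z(p_1)$. By the proof of Lemma~\ref{lem:grid}, deforming the disc moves $x$ through an open set, in which we may assume $x_1\ne0$.

Suppose a sequence converges with error $O(\eps^\tau)$. By Theorem~\ref{thm:lower}, $x/\eps$ is within $O(\eps^{\tau-1})$ of an integer vector $n$. So $x_j/x_1-n_j/n_1=O(|n_1|^{-\tau})$ for all $j$ and infinitely many $n_1$. The series $\sum_{N\ge1}N^{(2m-3)(1-\tau)}$ converges. By the Borel--Cantelli lemma, this happens only for $x$ in a set of measure zero.
\end{proof}

\section{Example: The Schwarz P-surface}\label{sec:schwarz}

In \cite[\S10]{BHS}, a discrete Schwarz P-surface is attached to any three even positive integers $n_1,n_2,n_3$. The surface $\Sigma$ of a box with these side lengths is cut into unit squares, and its corners are taken as $c$-vertices. Koebe's theorem gives a circle pattern, which is normalized by symmetry. It is lifted to the double cover $\tilde\Sigma$ branched at the corners, and then dualized.

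The smooth counterpart is obtained from the conformal map $\Sigma\to S^2$ that turns the three reflections of the box into the coordinate reflections. Its lift to $\tilde\Sigma$ is the Gauss map $g$, and the flat structure of the box defines $q=dz^2$ on $\tilde\Sigma$. The eight corners are simple umbilics.

\begin{theorem}
As $N\to\infty$, the discrete Schwarz P-surfaces with parameters $Nn_1,Nn_2,Nn_3$, scaled to mesh $1/N$ and suitably placed, converge to the smooth P-surface with data $g,q$. The error is $O(1/N^2)$ on every compact piece, including the umbilics.
\end{theorem}

\begin{proof}
Here $q$ has an $\eps$-grid for $\eps=1/N$. We repeat the proof of Proposition~\ref{prop:global} on the closed surface $\tilde\Sigma$, with the $L^2$-norm added to $\|df\|$. We use only functions that are invariant under the reflections and the exchange of sheets. An invariant function in the kernel of $J$ descends to a solution of $\Delta f+2f=0$ on $S^2$. It is thus linear and invariant under the three coordinate reflections, so it vanishes. Hence $J$ is nondegenerate on invariant functions.

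The function $\sigma_0$ can be chosen invariant. At one corner, the local solution $\rho$ is invariant under the exchange of sheets, by uniqueness. So three consecutive kites there fill the angle $2\pi$, and $G$ is invariant too. The reflections carry this pattern to the other seven corners.

We obtain an invariant solution $\sigma$, whose discrete minimal surface has error $O(\eps^2)$. On $\Sigma$, its kites form a spherical metric with all cone angles equal to $2\pi$. So they tile the unit sphere, and the reflections of the box act by isometries. By the uniqueness part of Koebe's theorem \cite[\S3]{BHS}, this is the pattern that defines the discrete P-surface.
\end{proof}

\section*{Appendix. Proof of Lemma~\ref{lem:reg}}

Let $\nabla$ denote difference quotients on the square lattice of white vertices, and $\Delta_\eps$ its five-point Laplacian. We use two standard interior estimates (for the second, see~\cite{Bra}), in which the norms on the left are taken over a smaller domain:
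\[
\|f\|_{H^2}\le C\big(\|f\|_{L^2}+\|\Delta_\eps f\|_{L^2}\big),\qquad\max|\nabla f|\le C\big(\max|f|+\max|\Delta_\eps f|\big).
\]
Both \eqref{eq:sph} and \eqref{eq:pl} have the form $\sum\gd(df)=\eps^2\Phi$. Here $\Phi$ is a smooth function of $\eps$ and the values of $f$ at $v$ and its neighbors, and it is zero in the planar case.

(i) If $\sigma$ is bounded, multiply the equation by $\chi^2\sigma$ for a cutoff $\chi$ and sum by parts. This bounds $\|d\sigma\|$ locally. So in both cases $\|df\|$ is locally bounded, and hence so is $df$. The function $\nabla f$ then solves a uniformly elliptic equation in divergence form, whose right hand side is a difference quotient of a bounded function. By Caccioppoli's inequality, $\nabla f$ is bounded in $H^1$, and hence in $L^6$. In particular, $|\nabla f|\le C\eps^{-1/3}$.

Since $\gd x=x+x^3\Psi(x)$ with $\Psi$ smooth, the equation reads
\begin{equation}\label{eq:semi}
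2\Delta_\eps f=\Phi-\eps\sum_{v'}\Psi(df)\,(df/\eps)^3 .
\end{equation}
The right hand side is bounded. The first interior estimate and Sobolev's inequality bound $f$ up to a constant. The second then bounds $\nabla f$.

Suppose the difference quotients up to order $m\ge1$ are bounded. Then so is $\eps\nabla^{m+1}f$. Because of the factor $\eps$, the $m$-th difference quotients of the right hand side of~\eqref{eq:semi} are bounded. The second interior estimate, applied to $\nabla^mf$, completes the induction.

(ii) Subtract the equations~\eqref{eq:semi} for $f$ and $f_0$. Since $\eps\nabla$ is a difference of translations, $\Delta_\eps(f-f_0)$ is a combination of translates of $f-f_0$ with $O^\infty(1)$ coefficients, plus $O^\infty(\eta)$. The first interior estimate and Sobolev's inequality give $f-f_0=O(\eta)$. The second gives the same bound for all difference quotients, by induction. \qed

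\end{document}
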